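\documentclass{article}

\usepackage{amsmath,amssymb}

\def\ep{\varepsilon}
\def\vt{\vartheta}
\def\ka{\kappa}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\PP}[1]{\mbox{P$_{\rm #1}$}}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Degeneration of classical transcendental solutions\\
to the general solutions of the Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every solution of a Painlev\'e equation is a scaling limit
of classical transcendental solutions of any Painlev\'e equation lying
two or more steps above it in the coalescence diagram, whereas a single
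confluence gives only a nowhere dense set of solutions. In particular,
the hypergeometric solutions of \PP{VI} degenerate to all solutions of
\PP{I}, \PP{II}, \PP{III} and \PP{IV}. The solutions of \PP{V} to which
they degenerate are determined exactly.
\end{abstract}

\section{Introduction}
When the parameters of one of the equations \PP{II},\,\dots,\,\PP{VI} lie
on a reflection hyperplane of its affine Weyl group, the equation has a
one-parameter family of B\"acklund transforms of Riccati solutions. These
classical transcendental solutions are written by means of determinants
of Gauss, Kummer, Bessel, Weber or Airy functions~\cite{O,FW,M}.
Masuda~\cite{M} gave such formulas for \PP{V} and \PP{VI} and followed
them through the coalescence of the equations. The size of the
determinants is fixed in his limits. Every limit is therefore classical
again, and the process ends at \PP{II}.

If the size is allowed to grow, non-classical solutions appear. This is
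familiar from random matrix theory. Scaling limits of such determinants
give special families of solutions of \PP{V}, \PP{III} and
\PP{II}~\cite{FW,IKO}, and the one-parameter families of tronqu\'ee
solutions of \PP{I}~\cite{FIK,BD,XDZ}. The work of Xu, Dai and
Zhao~\cite{XDZ}, who pass from determinant solutions of \PP{III} to
tronqu\'ee solutions of \PP{I}, is the closest to ours. General solutions
of a lower equation have been obtained as limits of general solutions of
a higher one, for \PP{II}$\to$\PP{I} in \cite{KK,HJ}, for
\PP{VI}$\to$\PP{V} in \cite{Ki,Kl}, and for
$\PP{III}(D_6)\to\PP{III}(D_8)$ in \cite{BLMP}. We know of no earlier
theorem in which the classical solutions alone produce all solutions of
a Painlev\'e equation.

Our purpose is to show that they do so after exactly two steps in the
diagram~\cite{OO}
\begin{equation}
\begin{array}{ccccccccc}
\PP{VI}&\to&\PP{V}&\to&\PP{III}(D_6)&\to&\PP{III}(D_7)&\to&\PP{III}(D_8)\\
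&&&\searrow&&\searrow&&\searrow&\\
&&&&\PP{IV}&\to&\PP{II}&\to&\PP{I}.
\end{array}\label{diagram}
\end{equation}
We prove the following.
\begin{enumerate}
\item If P$_K$ lies two or more arrows below P$_J$, then \emph{every}
solution of P$_K$, for all values of its parameters, is a scaling limit
of classical transcendental solutions of P$_J$ (Theorem \ref{main}).
\item Each of the seven arrows that start at an equation with classical
transcendental solutions is realized by a confluence of two singular
points of a linear problem. Along it, the limits of these solutions form
a nowhere dense set (Theorem \ref{sharp}).
\item A solution of \PP{V} is such a limit from \PP{VI} if and only if a
certain monodromy trace takes one of three explicit values (Theorem
\ref{6to5}).
\end{enumerate}
For instance, every solution of \PP{I}, tronqu\'ee or not, is a limit of
Weber function solutions of \PP{IV}, and also of Bessel function
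solutions of \PP{III}.

The mechanism is easiest to see on the path
$\PP{III}(D_6)\to\PP{III}(D_7)\to\PP{III}(D_8)$. The linear problems of
these equations have a monodromy trace $X$, which is a first integral. We
shall see that the Bessel function solutions accumulate at all solutions
of $\PP{III}(D_7)$ with
\begin{equation}
X=2\cos2\pi\theta,\label{idea}
\end{equation}
where $\theta$ is the parameter of that equation. This is a hypersurface.
In the next step $\theta$ tends to infinity while $X$ converges. The
limiting equation does not depend on $\theta$ modulo $1$, so this quantity
can be adjusted to make (\ref{idea}) hold for any given value of $X$. In
this way a parameter of the upper equation becomes the missing constant
of integration of the lower one. That such phases survive in a confluence
is known~\cite{KK,Ki,Kl,BLMP}, as is the principle that Stokes data are
limits of monodromy data~\cite{Gl}. We prove the estimates we need
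directly.

In Section \ref{sec:lin} we put all the equations into one polynomial
system and characterize the classical solutions by its linear problem.
Section \ref{sec:conf} deals with a single confluence. The results above
are derived in Section \ref{sec:deg}. Two computations are left to the
appendices.

\section{Classical transcendental solutions and the linear problem\label{sec:lin}}
\subsection{A common form of the Painlev\'e equations}
We use a matrix version of the unified descriptions in \cite{OO,DIL}. By
a \emph{point} we mean $z=(\sigma,q,v,c)$, where $q,v\in\BC$, and
$\sigma(x)$, $c(x)$ are polynomials with $\deg\sigma\le2$, $\deg c\le3$
and $\sigma(q)\ne0$. To it we attach the linear system
\begin{equation}
\sigma\Psi_x=A\Psi,\qquad
A=\begin{pmatrix}v&x-q\\ c(x)&-v\end{pmatrix},\label{lin}
\end{equation}
and the polynomials
\[
R=v^2+(x-q)c=\sum_{i=0}^4r_ix^i,\qquad \beta=\frac{c(x)-c(q)}{x-q}.
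\]
A prime denotes $d/ds$. For constant $\sigma$, the compatibility of
(\ref{lin}) with
$\Psi'=\left(\begin{smallmatrix}0&1\\ \beta&0\end{smallmatrix}\right)\Psi$
reads
\begin{equation}
q'=2v,\qquad v'=c(q),\qquad c'=2v\beta+\sigma\beta_x.\label{flow}
\end{equation}
This gives $R'=\sigma(x-q)\beta_x$. Write $R/\sigma=U+h$, where $U(x)$
represents $R/\sigma$ modulo constants and $h=v^2/\sigma(q)-U(q)$. Since
$c(q)=R_x(q)$, we get $U'\equiv2r_4x^2+r_3x$ modulo constants, and
\begin{equation}
q''=\frac{\sigma_x(q)}{2\sigma(q)}(q')^2+2\sigma(q)U_x(q).\label{P}
\end{equation}
The systems (\ref{lin}) and (\ref{flow}) keep their form, up to a
constant gauge transformation, under the group $G$ generated by
\begin{equation}
\begin{array}{l}
(\sigma,q,v,c,s)\mapsto(\lambda\sigma,\ q,\ \lambda v,\ \lambda^2c,\ s/\lambda),\\[3pt]
(\sigma,q,v,c,s)\mapsto
\bigl(a^{-2}\sigma(ax+x_0),\ (q-x_0)/a,\ v/a,\ a^{-1}c(ax+x_0),\ s\bigr).
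\end{array}
\end{equation}
Suppose that $\deg R\ge3$ and that $R$ has at most a simple zero at a
double zero of $\sigma$. Then $G$ brings $z$ to one of the forms in Table
\ref{tbl}, which we call its \emph{type}.

\begin{table}[ht]
\caption{\label{tbl}Normal forms and ranks of the irregular singular points}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|cc|}
\hline
\mbox{type}&\sigma&U&t&x=0&x=\infty\\ \hline\hline
{\rm V}&x(x-1)&\frac14t^2x(x-1)+btx+\frac{\theta_1^2}{x-1}-\frac{\theta_0^2}{x}&e^s&&1\\
{\rm III}_6^*&x(x-1)&tx+\frac{\theta_1^2}{x-1}-\frac{\theta_0^2}{x}&e^s&&1/2\\
{\rm III}_6&x^2&t^2x^2+btx+d\,x^{-1}+x^{-2}&e^s&1&1\\
{\rm III}_7&x^2&t^2x^2+btx+x^{-1}&e^s&1/2&1\\
{\rm III}_7^*&x^2&tx+d\,x^{-1}+x^{-2}&e^s&1&1/2\\
{\rm III}_8&x^2&tx+x^{-1}&e^s&1/2&1/2\\
{\rm IV}&x&\frac14x(x+t)^2+bx+\theta_0^2x^{-1}&s&&2\\
{\rm II}^*&x&x^2+tx+\theta_0^2x^{-1}&s&&3/2\\
{\rm II}&1&\frac14x^4+\frac12tx^2+bx&s&&3\\
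{\rm I}&1&x^3+tx&s&&5/2\\ \hline
\end{array}
\]
\end{table}

For types I, II and IV, equation (\ref{P}) is \PP{I}, \PP{II} and
\PP{IV}. For type ${\rm III}_j$, the function $\sqrt t\,q$ of $\sqrt t$
solves $\PP{III}(D_j)$. For type V, the function $q/(q-1)$ solves \PP{V},
with parameters
\begin{equation}
\ka_0=2\theta_0,\qquad\ka_\infty=2\theta_1,\qquad\theta+1=2b\label{dict}
\end{equation}
in the notation of \cite{M}. Starred types are equivalent forms of the
unstarred ones. Type ${\rm III}_7^*$ goes to ${\rm III}_7$ under
$q\mapsto1/(tq)$. Types ${\rm II}^*$ and ${\rm III}_6^*$ are the equations
P$_{34}$ and deg-\PP{V}, satisfied by the momentum $p$ of the Hamiltonian
systems for \PP{II} and $\PP{III}(D_6)$ \cite[\S2]{OO}.

A point of type VI is defined in the same way, but with
$\sigma=x(x-1)(1-\eta x)$ and $\eta\ne0,1$. Its flow is
\begin{equation}
\begin{array}{c}
\eta'=\eta(1-\eta),\qquad q'=2v-\eta q(q-1),\qquad v'=c(q)-\eta qv,\\[3pt]
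c'=2v\beta+\sigma\beta_x+\eta\left[x(x-1)c_x-(x-q+1)c-2v^2\right].
\end{array}\label{flow6}
\end{equation}
We check in Appendix \ref{app:6} that this is an isomonodromic deformation
of (\ref{lin}) and that $q$ solves \PP{VI} in $t=1/\eta$. At $\eta=0$ it
reduces to (\ref{flow}).

Coalescence is now simply the convergence of points of one type to a point
of another. The vector fields are polynomial, and $v,c$ are holomorphic
wherever $q$ is. The solutions of (\ref{flow}) are meromorphic in
$s\in\BC$, and the fixed singularities of (\ref{flow6}) leave every disc
of the $s$-plane as $\eta\to0$. By continuous dependence on initial
values, convergence of points therefore implies convergence of the
solutions through them, uniformly on compact sets containing no pole of
the limit.

\subsection{Exponents and Stokes multipliers}
The first component $y$ of $\Psi$ satisfies
\begin{equation}
(\sigma y_x)_x-\frac{\sigma y_x-vy}{x-q}-(U+h)y=0.\label{scalar}
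\end{equation}
Put $\omega=\sqrt R\,dx/\sigma$. A simple zero $a$ of $\sigma$ is a regular
singular point with $y\sim(x-a)^{\pm\theta_a}$, where
$\theta_a=\sqrt{R(a)}/\sigma_x(a)$. For type VI, infinity is also regular,
with $y\sim x^{-1/2\pm\theta_\infty}$ and
$\theta_\infty^2=\frac14+r_4/\eta^2$.

We recall the standard local theory at an irregular point $x=\infty$ or
$x=0$ of rank $r$ (see \cite{FIKN}). The formal solutions begin with
\begin{equation}
y\sim(x-q)^{1/2}R^{-1/4}\exp\Bigl(\pm\int\omega\Bigr).\label{formal}
\end{equation}
If $r$ is an integer, we denote the coefficient of $dx/x$ in $\omega$ by
$\theta_\infty$ or $\theta_0$. The formal monodromy then has trace
$-2\cos2\pi\theta_\infty$ or $2\cos2\pi\theta_0$, respectively. If $r$ is
not an integer, it has trace $0$. All the numbers $\theta_a$, defined up to
sign, are called the \emph{exponents} of $z$. They are the parameters of
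the Painlev\'e equation. For example, $\theta_\infty=b$ for types V and IV.

Choose $\zeta=kx$ at $x=\infty$, or $\zeta=k/x$ at $x=0$, so that
\begin{equation}
\omega=g(\zeta)\zeta^{r-1}d\zeta,\qquad g=1+O(\zeta^{-1}).\label{zeta}
\end{equation}
For $j\in\BZ$, the solutions decaying in the sector
$S_j:|r\arg\zeta-j\pi|<\pi/2$ form a line $\ell_j$, which depends
holomorphically on $z$. We compare these lines at $\arg\zeta=0$, after
continuation along a large circle. Always $\ell_j\ne\ell_{j+1}$, and the
Stokes multiplier $\mu_j$ vanishes if and only if $\ell_{j-1}=\ell_{j+1}$.
The constant $k$ is determined up to a $2r$-th root of unity, so any
sector can be taken as $S_0$. Let $X$ be the trace of the monodromy along
a circle enclosing the zeros of $\sigma$. When $r=1$, this monodromy is a
product of a diagonal matrix and two opposite unipotent triangular
matrices, and so
\begin{equation}
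X=\mbox{trace of the formal monodromy}\iff\mu_0\mu_1=0.\label{trace}
\end{equation}

Fix $\sigma$ and a type in Table \ref{tbl} other than ${\rm III}_7$ and
${\rm III}_8$. The points of this type form the complement of a
hypersurface in a vector space of triples $(q,v,c)$, and $X$ is entire on
that vector space. Assume that some $\mu_j$ vanishes on an open set. When
the leading coefficient of $R$ at the irregular point winds once around
zero, $j$ is shifted by one. Hence all $\mu_j$ vanish identically, and $X$
equals the trace of the formal monodromy. For $r\notin\BZ$ this is
impossible, because $X=2$ at $v=0$, $c=0$. For $r\in\BZ$ it is impossible
too, because the cosine of $2\pi$ times the exponent is unbounded near a
triple where the leading coefficient vanishes and the next one does not.

Consider also the condition $\ell_j=\ell_{j+4}$. For type II we have
$\ell_{j+6}=\ell_j$, so it means $\mu_{j+5}=0$. For type IV it means that
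$\ell_j$ is invariant under the monodromy. If this held on an open set, it
would hold everywhere and for all $j$. The monodromy would then generically
fix three distinct lines and be scalar, contrary to $X=2\cos2\pi\theta_0$.
We have proved the following.

\begin{lem}\label{generic}
For the types in Table \ref{tbl} other than ${\rm III}_7$ and
${\rm III}_8$, each condition $\ell_j=\ell_{j+2}$ defines a nowhere dense
analytic set. For types {\rm IV} and {\rm II}, so does
$\ell_j=\ell_{j+4}$.
\end{lem}

\subsection{A criterion for classical transcendental solutions}
Let $J$ be one of VI, V, IV, ${\rm III}_6^*$, ${\rm II}^*$. The reflection
hyperplanes, or \emph{walls}, are given by
\begin{align}
&2\theta_a=n&&(\mbox{$a$ a regular singular point}),\label{W1}\\
&\theta_\infty-\sum_{\sigma(a)=0}\theta_a-\frac12=n&&(J={\rm VI,V,IV}),\label{W2}
\end{align}
with $n\in\BZ_{\ge0}$ and any choice of signs of the exponents. We call
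exponents on a wall \emph{generic} if they satisfy no further affine
relation over $\BQ$. We use the following consequence of the
classification of invariant divisors \cite{UW,W} and of algebraic
solutions \cite{Mu,KLM,W,LT}.

\begin{quote}
Classical transcendental solutions exist only on the walls. For generic
exponents on a wall there are no algebraic solutions, and a solution is
classical if and only if it satisfies a first order algebraic differential
equation over $\BC(t)$. These solutions form a single B\"acklund transform
of a Riccati family, so that their values $(q,v)$ at a given time lie on
one irreducible algebraic curve. For (\ref{W1}) with $n=0$ the family
collapses to $q\equiv a$ and is absent.
\end{quote}

Let $\CC_J$ be the set of points of type $J$ that lie on classical
transcendental solutions with generic exponents on a wall. This
corresponds to the non-integer conditions of \cite{M}. It does not affect
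the closure, since Riccati equations and B\"acklund transformations depend
holomorphically on the parameters. For $J\ne{\rm VI}$ let $\LL_J$ be the
closure of $\CC_J$ in the space of all points. Let $\LL_{\rm VI}$ be the
closure of the $G$-orbit of the set of limits of sequences in
$\CC_{\rm VI}$ with $\eta\to0$. Every $\LL_J$ is closed and $G$-invariant.
The solution through a point of $\LL_J$ has the form
\begin{equation}
q(s)=\lim_{\nu\to\infty}\bigl[a_\nu q_\nu(\lambda_\nu s+s_\nu)+x_\nu\bigr],
\label{limit}
\end{equation}
with classical transcendental solutions $q_\nu$ of type $J$ and constants
$a_\nu,\lambda_\nu,s_\nu,x_\nu$. The convergence is locally uniform off the
poles of $q$, and the rescaled equations converge as well. Our problem is
to find $\LL_J$.

On the wall (\ref{W1}) with $n\ge1$, consider the property
\begin{itemize}
\item[(i)] the local monodromy at $a$ is scalar.
\end{itemize}
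For $n=0$ it never holds, as (\ref{scalar}) then has a logarithmic
solution. Substituting $y=\sum_jy_j(x-a)^{j-n/2}$, $y_0=1$, in
(\ref{scalar}), we find
\[
\sigma_x(a)\,j(j-n)y_j=hy_{j-1}+\cdots,
\]
where the dots are linear in $y_0,\dots,y_{j-1}$ with coefficients of
degree at most one in $v$. For type VI and $a=\infty$, the series
$\sum_jy_jx^{(n-1)/2-j}$ gives a recurrence of the same shape. Property (i)
means that the right-hand side vanishes for $j=n$. Since $h$ is quadratic
in $v$, this is an equation $D(t,q,v)=0$ of degree exactly $2n$ in $v$.

On the wall (\ref{W2}), define a polynomial $Q$ by
$Q/\sigma=\sum_a\theta_a/(x-a)+[\sqrt R/\sigma]_+$, where $[\ ]_+$ is the
polynomial part at infinity. Then $\deg Q\le2$, and $(R-Q^2)/\sigma$ is a
polynomial of degree at most one. Consider the property
\begin{itemize}
\item[(ii)] (\ref{scalar}) has a solution $y=P\exp\int Q\,dx/\sigma$, where
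$P\ne0$ is a polynomial of degree at most $n$.
\end{itemize}
The equation for $P$ is
\[
LP:=\sigma P_{xx}+(\sigma_x+2Q)P_x+\Bigl(Q_x+\frac{Q^2}{\sigma}-U-h\Bigr)P
-\frac{\sigma P_x+(Q-v)P}{x-q}=0.
\]
The pole at $q$ cancels if and only if $P_x(q)=pP(q)$, with
$p=(v-Q(q))/\sigma(q)$. In that case $LP$ vanishes at $q$, because
$R(q)=v^2$. It has degree at most $n$, because (\ref{W2}) annihilates the
coefficient of $x^{n+1}$. So for $n=0$ property (ii) is $D:=p=0$. For
$n\ge1$ it is the vanishing of the determinant $D$ of $L$ with respect to
the bases
\[
1+p(x-q),\ (x-q)^2,\dots,(x-q)^n
\qquad\mbox{and}\qquad x-q,\ (x-q)^2,\dots,(x-q)^n.
\]
This matrix is ${\rm diag}(-hp,-h,\dots,-h)$ plus entries of degree at most
one in $v$. Hence $D$ has degree exactly $2n+1$ in $v$.

In both cases $D$ is rational in $t$ and $q$, and its leading coefficient
in $v$ does not vanish. The flow preserves monodromy and Stokes
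data~\cite{FIKN}, and hence (i) and (ii). A solution on which $D$ vanishes
once therefore satisfies the first order equation $D=0$. For generic
exponents it is classical and transcendental. The nonempty curve $D=0$ is
then contained in the irreducible curve of classical solutions, so the two
coincide. For other exponents on the wall, we fix $t,q$, move the
exponents slightly to generic values, and follow a root $v$ of $D$. This
yields the following criterion.

\begin{prop}\label{crit}
Every point of $\CC_J$ has the property {\rm(i)} or {\rm(ii)} belonging to
its wall. Conversely, every point of type $J$ with property {\rm(i)} or
{\rm(ii)} is a limit of points of $\CC_J$.
\end{prop}

\section{Confluence of the linear problem\label{sec:conf}}
\subsection{Unfolding an irregular singular point}
Let $z$ be of type $K$, with $\sigma$ as in Table \ref{tbl}, and let
$\zeta$ be the coordinate (\ref{zeta}) at an irregular point of rank
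$r\ge1$. We define the \emph{unfolding} $z^\ep$ by replacing $\sigma$ with
$(1-\ep\zeta)\sigma$ and keeping $q,v,c$. For small $\ep\ne0$ its type $J$
is as follows.
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
J&{\rm VI}&{\rm V}&{\rm III}_6^*&{\rm V}&{\rm III}_6^*&{\rm IV}&{\rm II}^*\\
K&{\rm V}&{\rm III}_6&{\rm III}_7^*&{\rm IV}&{\rm II}^*&{\rm II}&{\rm I}\\ \hline
\mbox{irregular point}&\infty&0&0&\infty&\infty&\infty&\infty\\
r&1&1&1&2&3/2&3&5/2
\end{array}\label{seven}
\end{equation}
These are the seven arrows of (\ref{diagram}) mentioned in the
Introduction. The new regular singular point $\zeta=1/\ep$ has exponent
\begin{equation}
\vt=\ep^{-r}g(1/\ep).\label{vt}
\end{equation}
We let $z$ vary in a small neighborhood of a given point, with the type and
$\sigma$ fixed, and let $\re\vt\to+\infty$ with $\im\vt$ bounded. By the
implicit function theorem, (\ref{vt}) has a solution
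$\ep=\vt^{-1/r}(1+o(1))$ holomorphic in $(z,\vt)$. Note that
$\arg\ep\to0$.

\subsection{Convergence of the decaying solutions}
Put $d\xi=\sqrt R\,dx/\sigma$, with either sign of the root, and
$u=d\log y/d\xi$. Then (\ref{scalar}) becomes
\begin{equation}
\begin{gathered}
\frac{du}{d\xi}=1-u^2+e_1u+e_0,\\
e_1=\frac{\sigma}{\sqrt R}\Bigl(\frac1{x-q}-\frac{R_x}{2R}\Bigr),\qquad
e_0=-\frac{\sigma v}{(x-q)R}.
\end{gathered}\label{ric}
\end{equation}
For $z^\ep$ and $|\zeta|\ge\rho$, with $\rho$ large, we have
\[
d\xi=\pm\frac{g(\zeta)\zeta^{r-1}}{1-\ep\zeta}\,d\zeta,\qquad
e_0,e_1=O\bigl(|\zeta|^{-r}|1-\ep\zeta|\bigr)=O(\rho^{-r}+|\ep|).
\]
Let $\Gamma_0$ be the segment from $\zeta=\rho$ to $1/\ep$. For $j=1$, and
also for $j=2$ if $r\ge2$, let $\Gamma_{\pm j}$ be the outgoing rays
\[
\arg\zeta=\pm\phi_j,\quad|\zeta|\ge\rho,\qquad
\phi_j=\frac{2j-1}{2r-1}\,\pi\in\Bigl[\frac\pi5,\pi\Bigr].
\]
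On $\Gamma_j$ we take the sign $(-1)^j$ in $d\xi$. The following statements
on arguments hold up to errors $O(1/\rho)+o(1)$. On $\Gamma_0$ we have
$\arg d\xi=0$. On $\Gamma_j$ with $j>0$, the argument of $1-\ep\zeta$ lies
between $\phi_j-\pi$ and $0$. Since
\begin{equation}
r\phi_j=j\pi-\frac{\pi-\phi_j}{2},\qquad
(r-1)\phi_j=(j-1)\pi+\frac{\pi-\phi_j}{2},\label{angles}
\end{equation}
we get $|\arg d\xi|\le(\pi-\phi_j)/2\le2\pi/5$. The same bound holds on
$\Gamma_{-j}$. All these paths have infinite length with respect to
$|d\xi|$, and $\cos(2\pi/5)>1/4$. Hence, for a fixed large $\rho$ and all
large $\re\vt$, Lemma \ref{est} of Appendix \ref{app:ric} applies on each
of them. It also applies for $\ep=0$, when $\Gamma_0$ is the positive ray.

The lemma gives a solution decaying along $\Gamma_j$. We normalize it by
$y=1$ at the initial point, continue it along $|\zeta|=\rho$ to
$\arg\zeta=0$, and call the resulting vector $\psi_j(z,\vt)$. It is a
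locally uniform limit of the vectors obtained by imposing $u=-1$ far along
the path, so it is holomorphic in $(z,\vt)$. Now impose $u=-1$ at
$|\zeta|=\rho_1$. By the same lemma, the error is arbitrarily small for a
large fixed $\rho_1$, uniformly in $z$ and in large $\re\vt$. On
$\rho\le|\zeta|\le\rho_1$ the paths and the coefficients of (\ref{ric})
converge as $\re\vt\to\infty$. Therefore $\psi_j(z,\vt)$ converges,
uniformly in $z$, to the corresponding vector for $\ep=0$. That vector
spans $\ell_j$, because $\Gamma_j\subset S_j$ by (\ref{angles}).

Write $\ell_j^\ep=\BC\psi_j(z,\vt)$, and let $N$ be the monodromy of
$z^\ep$ around $1/\ep$, reached along $\Gamma_0$. The solution decaying at
$1/\ep$ behaves like $(\zeta-1/\ep)^\vt$, so
$N\psi_0=e^{2\pi i\vt}\psi_0$. The loop defining $N$ can be deformed so
that it goes out along $\Gamma_{-j}$, follows a very large arc through
$\arg\zeta=0$, and returns along $\Gamma_j$.

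If $r=1$, then $\zeta=\infty$ is a regular singular point of $z^\ep$ with
exponent $\vt+O(1)$. The arc for $j=1$ is a full circle around it, which
preserves the decaying line. If $r>1$, then $\zeta=\infty$ has rank $r-1$,
with sectors $S_j^\ep$ given up to $o(1)$ by
$|(r-1)\arg\zeta-j\pi|<\pi/2$. By (\ref{angles}), both $\Gamma_{\pm1}$ end
in $S_0^\ep$, while $\Gamma_{\pm2}$ end in $S_{\pm1}^\ep$. We summarize
these facts.

\begin{prop}\label{conf}
The vectors $\psi_j(z,\vt)$ are holomorphic and converge, uniformly in $z$,
to vectors spanning $\ell_j$. We have
\[
N\psi_0=e^{2\pi i\vt}\psi_0,\qquad N\ell_{-1}^\ep=\ell_1^\ep.
\]
If $r\ge2$, the Stokes multiplier of $z^\ep$ attached to $S_0^\ep$ vanishes
if and only if $N\ell_{-2}^\ep=\ell_2^\ep$.
\end{prop}

\subsection{Solutions with a vanishing Stokes multiplier}
Suppose that a Stokes multiplier vanishes at a point $z_*$ of type $K$, and
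choose $k$ so that it is $\mu_0$. For $\vt=n/2$ and $n\to\infty$, the
functions $\det(\psi_{-1},\psi_1)$ of $z$ converge to a function that
vanishes at $z_*$. By Lemma \ref{generic} the limit is not identically
zero. Hurwitz's theorem gives points $z_n\to z_*$ at which
$\ell_{-1}^\ep=\ell_1^\ep$. There $N$ has determinant one, an eigenvalue
$(-1)^n$, and two distinct invariant lines $\ell_0^\ep$ and $\ell_1^\ep$.
Hence $N$ is scalar. The unfoldings of the $z_n$ thus have property (i)
and converge to $z_*$. With Proposition \ref{crit} we arrive at the
following.

\begin{prop}\label{first}
Let $(J,K)$ be a column of {\rm(\ref{seven})}. A point of type $K$ with a
vanishing Stokes multiplier at the indicated irregular point belongs to
$\LL_J$.
\end{prop}

\begin{rem}
For $K={\rm I},{\rm II}^*$, solutions with a vanishing Stokes multiplier
are those that occur in the matrix model limits of \cite{FIK,BD,IKO}. We
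need the statement for all complex parameters, because the remaining
exponents will become large and complex in the next step.
\end{rem}

\section{Degeneration of classical transcendental solutions\label{sec:deg}}
\subsection{From \PP{VI} to \PP{V}}
Let $z$ be of type V in normal form. Here $k=t/2$, $r_4=k^2$ and
$g=1+b/\zeta+\cdots$. The unfolding has $\eta=k\ep$, and its exponents at
$\zeta=1/\ep$ and $\infty$ are
\begin{equation}
\vt=\ep^{-1}+b+O(\ep),\qquad\theta_\infty=\ep^{-1}+O(\ep).\label{exp6}
\end{equation}
Let $M_0$, $M_1$ be the monodromies around $x=0$, $1$. Their product $M$ is
the monodromy along $|\zeta|=\rho$, and we keep the notation
$X=\operatorname{tr}M$. These matrices are holomorphic in $(z,\ep)$ at
$\ep=0$.

Suppose that $z^\ep\in\CC_{\rm VI}$, and apply Proposition \ref{crit}. If
(ii) holds, or if (i) holds at $0$ or $1$, then $M_0$ and $M_1$ have a
common eigenvector, so $X=2\cos2\pi(\theta_0\pm\theta_1)$. If (i) holds at
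one of the other two points, then $X=-2\cos2\pi(\vt-\theta_\infty)$. In the
limit we get
\begin{equation}
X\in\{-2\cos2\pi b,\ 2\cos2\pi(\theta_0+\theta_1),\
2\cos2\pi(\theta_0-\theta_1)\}.\label{three}
\end{equation}
The points of type V form an open set, on which (\ref{three}) is a closed
$G$-invariant condition. So it holds at all points of type V in
$\LL_{\rm VI}$.

We turn to the converse. If $X=-2\cos2\pi b$, it follows from (\ref{trace})
and Proposition \ref{first}. For the other two values, note first that $X$
is a nonconstant function of $(t,q,v)$ for any fixed exponents. Indeed, it
extends holomorphically to $t=0$, where
$A/\sigma=x^{-1}\left(\begin{smallmatrix}0&1\\h&0\end{smallmatrix}\right)+O(x^{-2})$
and $X=2\cos2\pi\sqrt h$. By Hurwitz's theorem, it is thus enough to treat
a point $z_*$ with $X=2\cos2\pi(\theta_0\pm\theta_1)$ and
$2\theta_0,2\theta_1\notin\BZ$.

At such a point the commutator of $M_0$ and $M_1$ has trace $2$, so they
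have a common eigenvector. Choose the signs of $\theta_0,\theta_1$ so that
its eigenvalues are $e^{2\pi i\theta_0}$, $e^{2\pi i\theta_1}$. The
corresponding eigenvectors $f_0$ of $M_0$ and $f_1$ of $M_1$ extend
holomorphically in $(z,\ep)$. At $\ep=0$, the function $\det(f_0,f_1)$
vanishes at $z_*$, but not identically, since $X$ is nonconstant. For a
large integer $n$, determine $\ep=\ep_n(z)$ by the equation
\[
\vt+\theta_\infty+\tfrac12=\theta_0+\theta_1+n
\]
between the exponents of $z^\ep$. This is possible by (\ref{exp6}), and
$\vt=n/2+O(1)$. Hurwitz's theorem gives $z_n\to z_*$ such that, for the
unfolding of $z_n$, the matrices $M_0$, $M_1$ have a common eigenvector $f$
with $Mf=-e^{2\pi i(\vt+\theta_\infty)}f$.

The local monodromies at $1/\ep$ and $\infty$, reached along $\Gamma_0$ and
$\Gamma_1$, preserve $\ell_0^\ep$ and $\ell_1^\ep$, with eigenvalues
$e^{2\pi i\vt}$ and $-e^{2\pi i\theta_\infty}$ respectively. Call them
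$N_1,N_2$ in the order for which $N_1N_2=M^{-1}$, and call these
eigenvalues $\lambda_1,\lambda_2$ accordingly. From
$N_1N_2f=(\lambda_1\lambda_2)^{-1}f$ we get
\[
(N_2-\lambda_2^{-1})f=(\lambda_1\lambda_2)^{-1}(N_1^{-1}-\lambda_1)f.
\]
One side lies in $\ell_0^\ep$ and the other in $\ell_1^\ep$. These lines
are distinct by Proposition \ref{conf}, so both sides vanish. Thus $f$ is
an eigenvector of the whole monodromy group. As (\ref{scalar}) is Fuchsian,
$f$ gives a solution $P(x)\prod_a(x-a)^{\theta_a}$, for suitable signs,
with a polynomial $P$ whose degree satisfies (\ref{W2}). This is property
(ii), and so $z_*\in\LL_{\rm VI}$. In terms of (\ref{dict}) the result is
as follows.

\begin{thm}\label{6to5}
A solution of \PP{V} with parameters $\ka_0,\ka_\infty,\theta$ is a limit
of classical transcendental solutions of \PP{VI}, in the sense that its
points belong to $\LL_{\rm VI}$, if and only if
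\[
\bigl(X-2\cos\pi\theta\bigr)\bigl(X-2\cos\pi(\ka_0+\ka_\infty)\bigr)
\bigl(X-2\cos\pi(\ka_0-\ka_\infty)\bigr)=0.
\]
\end{thm}

\subsection{From \PP{VI}, \PP{V} and $\PP{III}(D_6)$ to the third equations}
From now on the large exponent will be selected by the following
observation.
\begin{quote}
$(*)$ Let $F$ be a nonconstant entire function of period $1$. Let $f$ be
holomorphic in a half-strip $|\im(\vt-\vt_0)|<1$, $\re\vt\gg0$, and tend to
$F(\vt_0)$ there. Then $F(\vt)=f(\vt)$ has a solution $\vt=\vt_0+m+o(1)$
for each large integer $m$.
\end{quote}
This is Hurwitz's theorem for the functions $F(\vt)-f(\vt+m)$.

Let $z$ be any point of type ${\rm III}_6$. Its unfolding at $x=0$ is of
type V. With suitable signs, the sum $\Theta$ of the exponents at the two
regular singular points is $2/\ep+O(1)$, so $\ep$ is a holomorphic function
of large $\Theta$. Since $X(z^\ep)\to X(z)$ and the cosine is surjective,
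$(*)$ gives a sequence $\ep\to0$ with $X(z^\ep)=2\cos2\pi\Theta$. By Theorem
\ref{6to5}, these $z^\ep$ lie in $\LL_{\rm VI}$. Hence $z\in\LL_{\rm VI}$.

Next let $z$ be of type ${\rm III}_7$ or ${\rm III}_8$, so that
$\sigma=x^2$, $R(0)=0$ and $R_x(0)\ne0$. Replace $c$ by $c-\ep^2/q$. Then
$R(0)$ becomes $\ep^2$. The new point is of type ${\rm III}_6$ or
${\rm III}_7^*$, respectively, and its exponent at $x=0$ is
$\theta_0=R_x(0)/(2\ep)+O(\ep)$. By $(*)$, its trace equals
$2\cos2\pi\theta_0$ for a sequence $\ep\to0$. By (\ref{trace}), a Stokes
multiplier at $x=0$ then vanishes. Proposition \ref{first} shows that
$z\in\LL_{\rm V}$ for type ${\rm III}_7$, and $z\in\LL_{{\rm III}_6^*}$ for
type ${\rm III}_8$.

\subsection{From \PP{VI} to \PP{IV}, from \PP{V} to \PP{II} and from
\PP{III} to \PP{I}}
Let $z$ be of type IV, II or I, so that $r\ge2$. Assume that
$\ell_{\pm2}\ne\ell_0$. Such points are dense by Lemma \ref{generic}. For
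the unfolding $z^\ep$ and $j=-2,-1,2$, write
\[
\ell_j^\ep=\BC(\psi_1+m_j\psi_0).
\]
By Proposition \ref{conf}, the $m_j$ are holomorphic in $\vt$ and have
finite limits. The same proposition and $\det N=1$ show that $N$ acts on
the lines $\BC(\psi_1+m\psi_0)$ by
\[
m\mapsto e^{4\pi i\vt}(m-m_{-1}).
\]
Thus the Stokes multiplier of $z^\ep$ attached to $S_0^\ep$ vanishes if and
only if
\begin{equation}
e^{4\pi i\vt}=\frac{m_2}{m_{-2}-m_{-1}}.\label{phase}
\end{equation}
The right-hand side has a finite nonzero limit, because $\ell_2\ne\ell_1$
and $\ell_{-2}\ne\ell_{-1}$. By $(*)$, equation (\ref{phase}) holds for a
sequence $\ep\to0$. The corresponding points $z^\ep$ are of type V, IV or
${\rm II}^*$, and Proposition \ref{first} applies to them. Since the sets
$\LL_J$ are closed, all points of types IV, II and I belong to
$\LL_{\rm VI}$, $\LL_{\rm V}$ and $\LL_{{\rm III}_6^*}$, respectively.

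\subsection{From \PP{IV} to \PP{I}}
Let $z$ be of type I in normal form, with $\zeta=x$. By Lemma
\ref{generic} we may assume $\ell_1\ne\ell_3$. Replace $c$ by $c+\ep x^3$.
This gives a point $\tilde z$ of type II with $\tilde R=R+\ep x^3(x-q)$.
Expanding $\tilde R^{1/2}=\sqrt\ep\,x^2+\cdots$, we find its exponent
\[
\vt=\tfrac1{16}\,\ep^{-5/2}\bigl(1+O(\ep)\bigr).
\]
Again let $\re\vt\to+\infty$ with $\im\vt$ bounded and $\arg\ep\to0$.

On the rays $\arg x=2\pi j/5$, $|j|\le2$, the quantity $|1+\ep x|$ is
comparable to $1+|\ep x|$. Hence $\tilde R=x^3(1+\ep x)(1+O(1/x))$ and
$e_0,e_1=O(|x|^{-5/2})$ there, uniformly in $\ep$. With the sign $(-1)^j$,
the argument of $d\xi$ lies between $0$ and $\pi j/5$, up to small errors.
So Lemma \ref{est} applies as in Section \ref{sec:conf}. It gives vectors
$\psi_j(\vt)$, $|j|\le2$, which are holomorphic in $\vt$ and converge to
vectors spanning $\ell_j(z)$. The $j$-th ray lies in the sector $S_j$ of
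$\tilde z$, which is centered near $\arg x=j\pi/3$. Hence $\psi_j(\vt)$
spans $\ell_j(\tilde z)$. Put $\psi_4=\psi_{-2}$ and $\psi_5=\psi_{-1}$,
let $\psi_3$ span $\ell_3(\tilde z)$, and write
$[ij]=\det(\psi_i,\psi_j)$. Then
\begin{equation}
\frac{[01][23][45]}{[12][34][50]}=e^{-2\pi i\vt}.\label{multi}
\end{equation}
To see this, note that the left-hand side is independent of the
normalization of the $\psi_j$. By (\ref{formal}) we may take
$y_j\sim x^{-1/2}\exp\bigl(-(-1)^j\int\omega\bigr)$ for $0\le j\le6$, with
one branch continued in $\arg x$. Then $[j,j+1]=2(-1)^j\sqrt\ep$ and
$\psi_6=-e^{-2\pi i\vt}\psi_0$, which gives (\ref{multi}).

For $z$ we have $\ell_{-2}=\ell_3\ne\ell_2$. So $[24]\ne0$ for large
$\re\vt$, and the ratio $[23]/[34]$ determines the line of $\psi_3$. By
(\ref{multi}), this line is that of $\psi_1$ if and only if
\[
e^{-2\pi i\vt}=-\frac{[01][45]}{[14][50]}.
\]
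The right-hand side has a finite nonzero limit by our assumption. By $(*)$,
we get $\mu_2(\tilde z)=0$ for a sequence $\ep\to0$. Proposition
\ref{first} now gives $z\in\LL_{\rm IV}$.

We have treated all seven pairs at distance two in (\ref{diagram}).
Moreover, every point of type ${\rm III}_7$ or II is a limit of points of
type ${\rm III}_6$ or IV, respectively, by the perturbations used above.
Every point of type ${\rm III}_8$ or I is a limit of points of type
${\rm III}_7$ or II, by $c\mapsto c+\ep x^3$. This covers the larger
distances and completes the proof of our main theorem.

\begin{thm}\label{main}
Suppose that {\rm P}$_K$ lies two or more arrows below {\rm P}$_J$ in
{\rm(\ref{diagram})}. Then $\LL_J$ contains every point of type $K$.
Explicitly, the pairs are the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
J&\mbox{special function}&\multicolumn{1}{c}{K}\\ \hline
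{\rm VI}&\mbox{Gauss}&{\rm III}_6,\ {\rm III}_7,\ {\rm III}_8,\ {\rm IV},\ {\rm II},\ {\rm I}\\
{\rm V}&\mbox{Kummer}&{\rm III}_7,\ {\rm III}_8,\ {\rm II},\ {\rm I}\\
{\rm III}_6^*&\mbox{Bessel}&{\rm III}_8,\ {\rm I}\\
{\rm IV}&\mbox{Weber}&{\rm I}
\end{array}
\]
Thus every solution of {\rm P}$_K$, with arbitrary parameters, is a limit
{\rm(\ref{limit})} of classical transcendental solutions of {\rm P}$_J$,
uniformly on compact sets that contain none of its poles.
\end{thm}

\subsection{A single step}
It remains to show that one confluence does not suffice. For $J={\rm VI}$
this follows from Theorem \ref{6to5}, since $X$ is nonconstant for fixed
exponents. Let $(J,K)$ be another column of (\ref{seven}). Take a point $z$
of type $K$ whose exponents, together with $1$, are linearly independent
over $\BQ$, and which satisfies none of the conditions in Lemma
\ref{generic}. Such points are dense by Baire's theorem.

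Suppose that a sequence in $\CC_J$ converges to $z$. After applying
elements of $G$ that tend to the identity, its members are unfoldings
$z_\nu^{\ep_\nu}$ with $z_\nu\to z$ and $\ep_\nu\to0$. One of their
exponents is $\vt_\nu\to\infty$. If $r$ is an integer, the residue theorem
shows that their exponent at $\zeta=\infty$ is $\vt_\nu-\theta_*+o(1)$ for
suitable signs, where $\theta_*$ is the exponent of $z$ there. The other
exponents converge to those of $z$. Passing to a subsequence, we may assume
that the left-hand side of the wall equation (\ref{W1}) or (\ref{W2}) is
the same expression for all $\nu$. If $\vt_\nu$ did not remain in it, the
limit would be a nontrivial rational relation among the exponents of $z$.
So $\vt_\nu$ remains, and $\im\vt_\nu$ is bounded. After passing to a
further subsequence and choosing $k$ suitably, we may apply Proposition
\ref{conf}.

If (i) holds, it holds at a point with unbounded exponent. We may take this
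point to be $\zeta=1/\ep_\nu$, by exchanging the two merging zeros of
$\sigma$ if necessary when $r=1$. Then $N$ is scalar, and in the limit
$\ell_{-1}=\ell_1$.

If (ii) holds, then $J$ is V or IV. The solution in (ii) spans a line
invariant under the monodromy, and decays in every second sector at
$x=\infty$. For $K={\rm III}_6$, this gives $X=-2\cos2\pi\theta_\infty$.
The equality passes to the limit, so a Stokes multiplier of $z$ at infinity
vanishes by (\ref{trace}). For $K={\rm IV}$ or II, the solution decays
either in $S_0^\ep$ or in both $S_{\pm1}^\ep$. In the limit,
$\ell_{-1}=\ell_1$ or $\ell_{-2}=\ell_2$.

Every case contradicts the choice of $z$. As $\LL_J$ is closed, we conclude
the following.

\begin{thm}\label{sharp}
For each of the seven confluences $(J,K)$ in {\rm(\ref{seven})}, the points
of type $K$ in $\LL_J$ are nowhere dense among all points of type $K$.
\end{thm}

\begin{rem}
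In the proof of Theorem \ref{main}, the integer $n$ of the wall tends to
infinity. It is this integer that governs the size of the determinants in
\cite{M}. The constant of integration of the approximating solution is
obtained from Hurwitz's theorem. We give neither a closed formula for it
nor a rate of convergence.
\end{rem}

\appendix
\section{The sixth Painlev\'e equation\label{app:6}}
Let $\sigma=x(x-1)(1-\eta x)$ and $\eta'=\eta(1-\eta)$. We supplement
(\ref{lin}) with
\[
\Psi'=\Bigl(B+\frac{\eta A}{1-\eta x}\Bigr)\Psi,\qquad
B=\begin{pmatrix}-\frac12\eta(q-1)&1\\ \beta-\eta v&\frac12\eta(q-1)\end{pmatrix}.
\]
Because $\eta'x-\eta^2x(x-1)=\eta x(1-\eta x)$, the compatibility condition
is
\[
A'=[B,A]+\sigma B_x+\eta\left[x(x-1)A_x-xA\right].
\]
Its entries are the equations (\ref{flow6}), and the terms of degree four
in $c'$ cancel. It follows that
\[
R'=\sigma(x-q)\beta_x+\eta\left[x(x-1)R_x-2xR\right],\qquad
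r_4'=2(1-\eta)r_4.
\]
With $t=1/\eta$ and $t'=1-t$, these formulas show that
$\theta_0,\theta_1,\theta_t,\theta_\infty$ are constant. We may take
\[
U=-r_4tx+\sum_{a=0,1,t}\frac{\theta_a^2\sigma_x(a)}{x-a}.
\]
Eliminating $v$ by means of $c(q)=R_x(q)$, we obtain
\begin{align*}
q''={}&\frac{\sigma_x(q)}{2\sigma(q)}(q')^2+\frac{(t-1)q}{t(q-t)}\,q'
+2\sigma(q)U_x(q)\\
&+\frac{q(q-1)(q-t)}{2t^2}\left[1+\frac{t(t-1)}{(q-t)^2}\right].
\end{align*}
Since $d/ds=(1-t)d/dt$, this is \PP{VI} as written in \cite{M}, with
$(\ka_0,\ka_1,\theta,\ka_\infty)=(2\theta_0,2\theta_1,2\theta_t,2\theta_\infty)$.

\section{An estimate for the Riccati equation\label{app:ric}}
The estimate below is an elementary form of the Liouville--Green
approximation on progressive paths~\cite{Ol}. Consider (\ref{ric}) on a
path $\xi(\tau)$, $0\le\tau<\infty$, on which
\begin{equation}
\Bigl|\frac{d\xi}{d\tau}\Bigr|=1,\qquad
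\re\frac{d\xi}{d\tau}\ge\frac14,\qquad|e_0|,|e_1|\le\frac1{100}.\label{prog}
\end{equation}
The function $w=u+1$ satisfies $dw/d\xi=2w-w^2+e_1(w-1)+e_0$. On the circle
$|w|=1/8$ we have
\[
\frac{d|w|}{d\tau}\ge\frac1{16}-\frac1{64}-\frac{17}{800}>0.
\]
So the disc $|w|\le1/8$ is invariant when $\tau$ decreases. Two solutions
in this disc satisfy
\[
\frac{d}{d\tau}\log|w_1-w_2|
=\re\Bigl[(2-w_1-w_2+e_1)\frac{d\xi}{d\tau}\Bigr]
\ge\frac12-\frac14-\frac1{100}>\frac15.
\]
Finally, $d\log|y|/d\tau=\re(u\,d\xi/d\tau)\le-1/8$ as long as $w$ is in the
disc. These three facts give the following lemma.

\begin{lem}\label{est}
Assume {\rm(\ref{prog})}, and let $u_T$ be the solution of
{\rm(\ref{ric})} with $u=-1$ at $\tau=T$. As $T\to\infty$, it converges to
a solution $u_\infty$ with $|u_\infty+1|\le1/8$, and
\[
|u_T(0)-u_\infty(0)|\le e^{-T/5}.
\]
The solution $y$ corresponding to $u_\infty$ is $O(e^{-\tau/8})$.
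\end{lem}

\end{document}
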